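\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\arraystretch}{1.5}

\begin{document}
\title{Homotopy Types of Gauge Groups over Real Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the gauge groups of Real bundles over a Real surface up to homotopy equivalence when the rank is odd or the involution has fixed points. The remaining Real gauge groups, and all Quaternionic ones, are classified at each prime, including $2$. We also remove the restrictions on the rank and the class from the homotopy decompositions of West. Real gauge groups over surfaces with fixed points are decomposed integrally, and all gauge groups are decomposed after inverting $2$.
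\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Gauge groups over Real surfaces control much of the topology of moduli spaces of vector bundles on real algebraic curves. Their lowest homotopy groups were studied in \cite{BHH}, and the cohomology of their classifying spaces in \cite{LS,B1,B3,DN}. West \cite{W} obtained homotopy decompositions, which reduce the Real case to a few small surfaces provided that the rank is odd or at most one Stiefel--Whitney number is non-zero. For certain classes he split the remaining unpointed groups at a prime which either does not divide the rank or equals it. For surfaces without an involution, the local homotopy types of $U(n)$-gauge groups are classified by the greatest common divisor of the rank and the degree; see Sutherland \cite{Su}, Theriault \cite{T2} and Kameko--Kishimoto--Takeda \cite{KKT}. Our aim is to remove the restrictions in \cite{W} and to solve the classification problem in the presence of an involution.

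The results are stated in the rest of this section and proved in Section \ref{sec:proofs}. The homotopy groups which tell the gauge groups apart are calculated in Section \ref{sec:tables}.

\subsection{Definitions}

A \emph{Real surface} $(X,\sigma)$ is a compact connected Riemann surface with an antiholomorphic involution. Its \emph{type} $(g,r,a)$ records the genus, the number of fixed circles, and whether $X/\sigma$ is orientable ($a=0$) or not ($a=1$). By Weichold's theorem (see \cite[Theorem 1.1]{W}) the type determines $X$ up to equivariant homeomorphism. The number
\[b=g-r+1-a\]
is non-negative, and it is even if $a=0$.

A Hermitian vector bundle $E\to X$ of rank $n$, with an antiunitary lift $\tau$ of $\sigma$, is \emph{Real} if $\tau^2=1$ and \emph{Quaternionic} if $\tau^2=-1$. We write $c$ for its degree. In the Real case, $w_i\in\Z/2$ is the first Stiefel--Whitney number of $E^\tau$ over the $i$-th fixed circle.

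\begin{prop}[\cite{BHH}; see also {\cite[Theorem 1.1]{B1}}]\label{prop:bundles}
Real bundles of rank $n$ are classified by the tuples $(c,w_1,\dots,w_r)$ with $c\equiv\sum w_i \pmod 2$. Quaternionic bundles of rank $n$ are classified by the integers $c\equiv n(g-1)\pmod 2$, except that there are none if $n$ is odd and $r>0$.
\end{prop}

The \emph{gauge group} $\G(E)$ consists of the unitary automorphisms of $E$ over the identity of $X$ which commute with $\tau$. The \emph{pointed gauge group} $\G^*(E)$ is the subgroup acting trivially over a basepoint, which lies on the first fixed circle if $r>0$. The group $\G^{*(r+a)}(E)$ acts trivially over one point of each fixed circle and, if $a=1$, over one non-fixed point.

Tensoring with a Real or Quaternionic line bundle does not change these groups. As in \cite{B1,W}, this has three consequences.
\begin{itemize}
\item[(T1)] If $E$ is Real and $n$ is odd, we may and do assume that every $w_i$ is zero.
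\item[(T2)] We may change $c$ by $2n$, and by $n$ if $E$ is Quaternionic and $r>0$.
\item[(T3)] If $r=0$, we may pass between Real and Quaternionic bundles, changing $c$ by a multiple of $n$. Quaternionic bundles will therefore have even rank $n=2m$.
\end{itemize}
Let $k=k(E)$ be the number of $i$ with $w_i\ne0$, and let $k^*$ be the number of such $i$ with $i\ge2$. Both are zero in odd rank, by (T1), and we set both to zero for Quaternionic bundles.

We next name the factors in our decompositions. Put $U=U(n)$. In the Real case let $\theta(A)=\overline A$ and $K=O(n)$. In the Quaternionic case let $\theta(A)=J\overline AJ^{-1}$, with $J$ the standard symplectic matrix, and $K=Sp(m)$. In both cases put
\[K_+=\begin{cases}SO(n)& n\text{ odd},\\ Sp(n/2)& n\text{ even},\end{cases}\qquad V=U/K_+.\]
Let $LU$ be the group of maps from the unit circle to $U$, and let $\eps\in LU$ be the loop $\eps(z)=\operatorname{diag}(z,1,\dots,1)$. Define
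\[\ev\colon LU\to U,\quad \ev(\ell)=\ell(1),\qquad\lambda\colon LU\to\Omega U,\quad\lambda(\ell)=\ell\cdot\ell(1)^{-1}.\]
We write $\Fib$ for the homotopy fibre.
\begin{itemize}
\item $\Lambda_0=LK$ and $\Lambda_\times=\{\ell\in LU\mid\ell(-z)=\theta\ell(z)\}$. In the Real case we also put $\Lambda_\mu=\{\ell\in LU\mid \ell=\eps^\mu\overline\ell\eps^{-\mu}\}$ for $\mu\in\Z$.
\item For a subgroup $L\subset LU$, let $T(L)$ be the group of pairs $(t,q)$ with $t\in L$ and $q$ a path in $U$ from $1$ to $t(1)$. We usually suppress $q$, and we define $\lambda$ on $T(L)$ by $\lambda(t)$. Put $T_0=T(\Lambda_0)\simeq\Omega K\times\Omega(U/K)$ and $T_1=T(\Lambda_1)$.
\item $N$ is the homotopy fibre of the map $1+\theta\colon\Omega U\to\Omega U$, $y\mapsto y\,\theta(y)$.
\item For $Z=L$ or $T(L)$, let $F_0(Z)$ be the homotopy fibre of $\lambda\colon Z\to\Omega U$. Let $F_1(Z)$ be that of $Z\times\Omega U\to\Omega U$, $(x,y)\mapsto\lambda(x)\,y\,\theta(y)$. Thus $F_0(\Omega K)\simeq\Omega^2(U/K)$.
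\end{itemize}
The symbols $\simeq_p$ and $\simeq_{1/2}$ denote homotopy equivalence of basepoint components after localising at $p$ and after inverting $2$. Two bundles $E,E'$ being compared always have the same base and rank, and are both Real or both Quaternionic.

\subsection{Main Results for Real Bundles}

We begin by comparing the gauge groups of different bundles. West proved the first statement for the homotopy types of the classifying spaces \cite[Propositions 1.7 and 1.8]{W}, and raised the question of whether the groups are isomorphic.

\begin{prop}\label{prop:iso}
The topological groups $\G^{*(r+a)}(E)$ and $\G^{*(r+a)}(E')$ are isomorphic. If $w_i=w_i'$ for all $i\geq2$, then so are $\G^*(E)$ and $\G^*(E')$.
\end{prop}

\begin{theorem}\label{thm:class}
Let $E,E'$ be Real bundles of rank $n$ and degrees $c,c'$.
\begin{enumerate}
\item If $n$ is odd, then $\G(E)\simeq\G(E')$.
\item If $n$ is even and $r>0$, then $\G(E)\simeq\G(E')$ if and only if $k(E)=k(E')$. There are therefore exactly $r+1$ homotopy types.
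\item If $n$ is even, $r=0$ and $p$ is any prime, then $\G(E)\simeq_p\G(E')$ if and only if $\gcd(c,2n)$ and $\gcd(c',2n)$ have the same $p$-part.
\end{enumerate}
\end{theorem}

In contrast with the non-equivariant case, the degree plays no role in (1) and (2). The dependence on $k$ has a cohomological precursor in \cite{B3}, for moduli spaces with fixed determinant.

We turn to decompositions, starting with the pointed groups.

\begin{theorem}\label{thm:pointed}
There are integral homotopy decompositions
\[\begin{array}{|c||c|}\hline
\text{Case}&\text{Decomposition of }\G^*(E)\\ \hline\hline
r=0&N\times(\Omega U)^g\\ \hline
r>0,\ k^*=0&F_a(\Omega K)\times T_0^{r-1}\times(\Omega U)^b\\ \hline
k^*>0&\Omega K\times F_a(T_1)\times T_1^{k^*-1}\times T_0^{r-1-k^*}\times(\Omega U)^b\\ \hline
\end{array}\]
Moreover, in every rank, $N\simeq_{1/2}\Omega V\times\Omega^2V$ and $F_1(\Omega K)\simeq_{1/2}\Omega K\times N$.
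\end{theorem}

The second row is \cite[Theorem 1.12]{W}. The last sentence extends \cite[Theorem 1.13]{W} to even rank. The first row splits the group of type $(1,0,1)$, which appeared in \cite{W} to be integrally indecomposable.

\begin{theorem}\label{thm:integral}
For a Real bundle $E$ there are integral homotopy decompositions
\[\begin{array}{|c||c|}\hline
\text{Case}&\text{Decomposition of }\G(E)\\ \hline\hline
r>0,\ k=0&O(n)\times F_a(\Omega O(n))\times T_0^{r-1}\times(\Omega U)^b\\ \hline
k\text{ odd}&F_a(\Lambda_1)\times T_1^{k-1}\times T_0^{r-k}\times(\Omega U)^b\\ \hline
k>0\text{ even}&\Lambda_1\times F_a(T_1)\times T_1^{k-2}\times T_0^{r-k}\times(\Omega U)^b\\ \hline
\end{array}\]
If $r=0$, $g$ is odd, and either $n$ is odd or $2n\mid c$, then $\G(E)\simeq\Lambda_\times\times N\times(\Omega U)^{g-1}$.
\end{theorem}

The table covers every Real bundle with $r>0$. Its first row says that
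\[\G(E)\simeq O(n)\times\G^*(E)\]
integrally, in every rank and degree. In \cite[Theorem 1.15]{W} this splitting is obtained $p$-locally, for $p\nmid n$ or $p=n$. The hypothesis $k=0$ cannot be dropped, as Proposition \ref{prop:iso} and Theorem \ref{thm:class}(2) show for $r=1$.

After inverting $2$, the factors can be replaced by familiar ones, with one exception. For even $n$ and $c$, let $D_c$ be the gauge group of the \emph{Quaternionic} bundle of rank $n$ and degree $c$ over the surface of type $(0,1,0)$. It is described further in Theorem \ref{thm:qdecomp}.

\begin{theorem}\label{thm:odd}
Let $E$ be any Real bundle.
\begin{enumerate}
\item If $n$ is odd, then $\G(E)\simeq_{1/2}SO(n)\times\Omega^2(U/SO(n))\times(\Omega U)^g$.
\item If $n$ is even and $r=0$, then $\G(E)\simeq_{1/2}D_c\times(\Omega U)^g$.
\item If $n$ is even and $r>0$, put $W=U/SO(n-1)$. Then
\begin{multline*}
\G(E)\simeq_{1/2}SO(n-1)\times Y_a\times(\Omega SO(n-1)\times\Omega W)^{r-1}\\
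\times(\Omega U)^b\times(S^{n-1}\times\Omega S^{n-1})^{r-k},
\end{multline*}
where $Y_0=\Omega^2W$ and $Y_1=\Omega SO(n-1)\times\Omega V\times\Omega^2V$.
\end{enumerate}
\end{theorem}

\subsection{Main Results for Quaternionic Bundles}

Proposition \ref{prop:iso} and Theorem \ref{thm:pointed} also hold for Quaternionic bundles, and our proofs cover both cases. The unpointed groups now depend on the degree even when $r>0$.

\begin{theorem}\label{thm:qclass}
Let $E,E'$ be Quaternionic bundles of even rank $n$, and let $p$ be any prime. Put $n'=n$ if $r>0$ and $n'=2n$ if $r=0$. Then $\G(E)\simeq_p\G(E')$ if and only if $\gcd(c,n')$ and $\gcd(c',n')$ have the same $p$-part.
\end{theorem}

\begin{theorem}\label{thm:qdecomp}
Let $E$ be a Quaternionic bundle of rank $n=2m$.
\begin{enumerate}
\item For every type, $\G(E)\simeq_{1/2}D_c\times(\Omega U)^g$.
\item Let $r>0$. Then $\G(E)\simeq Sp(m)\times\G^*(E)$ if and only if $n\mid c$. The equivalence holds at a prime $p$ if and only if the $p$-part of $n$ divides $c$. In particular, this is exactly when $D_c\simeq_p Sp(m)\times\Omega^2V$.
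\end{enumerate}
\end{theorem}

The splittings in \cite[Theorem 1.22]{W} are those with $p\nmid n$.

Theorems \ref{thm:class}(3) and \ref{thm:qclass} are local statements, like their non-equivariant counterpart in \cite{KKT}. They show that equality of the greatest common divisors is necessary for an integral equivalence. We do not determine whether it is sufficient.

\section{Proofs of Statements}\label{sec:proofs}

We will write each gauge group as the homotopy fibre of a map into $\Omega U$, and simplify that map by changing coordinates in its source. Maps and homotopies are based. For any space $Z$, pointwise multiplication and concatenation $*$ of loops define the same abelian group structure on $[Z,\Omega U]$. Additive formulas are to be read in this group.

\subsection{Real Surfaces and Loop Groups}

Let $\Sigma$ be a compact connected oriented surface of genus $h$ with boundary circles $\delta_1,\dots,\delta_s$, where
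\[(h,s)=(b/2,\,r)\ \text{ if }a=0,\qquad(h,s)=(0,\,g+1)\ \text{ if }a=1.\]
In both cases $g=2h+s-1$. Identify each $\delta_i$ with the unit circle using the boundary orientation, and let $x_i\in\delta_i$ correspond to $1$. Glue two copies of $\Sigma$ by the identity on $\delta_i$ for $i\le r$, and by $z\mapsto-z$ for $i>r$. With the involution exchanging the copies, the result has type $(g,r,a)$, so we may take it to be $X$. The marked points on the fixed circles are $x_1,\dots,x_r$, and the basepoint is always $x_1$.

For subgroups $L_1,\dots,L_s\subset LU$ and $d\in\Z$, put
\[\G(L;d)=\{f\colon\Sigma\to U\mid f|_{\delta_1}\in\eps^dL_1\eps^{-d},\ \ f|_{\delta_i}\in L_i\text{ for }i\ge2\}.\]
The following description is essentially that of Baird \cite[Proposition 6.2]{B1}. We need to keep track of the degree.

\begin{lemma}\label{lem:model}
Choose integers $\mu_i\equiv w_i\pmod2$ for $i\le r$, with $\mu_i=0$ in the Quaternionic case, and write $c=2d+\sum\mu_i$. Then $\G(E)\cong\G(L;d)$, where $L_i=\Lambda_{\mu_i}$ for $i\le r$ and $L_i=\Lambda_\times$ for $i>r$.
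\end{lemma}

\begin{proof}
Define a lift of $\sigma$ to $\partial\Sigma\times\mathbb C^n$ by $\tau(z,v)=(\sigma z,B(z)\overline v)$. In the Real case take $B=\eps^{\mu_i}$ on $\delta_i$ for $i\le r$, and $B=1$ on the other circles. In the Quaternionic case take $B=J$. A loop on $\delta_i$ commutes with $\tau$ exactly when it lies in $L_i$. Now conjugate $\tau$ by $\eps^d$ over $\delta_1$, which replaces $B(z)$ there by $\eps(\sigma z)^dB(z)\eps(z)^d$.

Gluing $\Sigma\times\mathbb C^n$ to its conjugate by $\tau$ gives a Real or Quaternionic bundle over $X$ with gauge group $\G(L;d)$. For the appropriate orientation, its degree is the total winding number of $\det B$, namely $2d+\sum\mu_i$. In the Real case the fixed space of $v\mapsto\eps(z)^\mu\overline v$ is $z^{\mu/2}\mathbb R\oplus\mathbb R^{n-1}$, so the Stiefel--Whitney numbers are $\mu_i \bmod 2$. By Proposition \ref{prop:bundles}, the bundle is $E$.
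\end{proof}

For real $\xi$, define $\eps^\xi$ on the circle cut open at $1$ by $\eps^\xi(e^{2\pi iu})=\eps(e^{2\pi i\xi u})$, $0\le u\le1$. Conjugation by $\eps^\xi$ is an automorphism of $\Omega U$, and varying $\xi$ shows that it is homotopic to the identity. If $2\xi\in\Z$, it carries $\Lambda_\mu\cap\Omega U$ onto $\Lambda_{\mu+2\xi}\cap\Omega U$.

\begin{proof}[Proof of Proposition \ref{prop:iso}]
Let $S$ be the set of those $x_i$ which are marked for the group in question. Apply Lemma \ref{lem:model} to $E$ and $E'$, with the same $\mu_i$ on unmarked circles. On each marked circle, the based loops allowed for $E'$ are obtained from those allowed for $E$ by conjugating by some $\eps^{\xi}$. So there is a continuous function $\chi\colon\partial\Sigma\setminus S\to\mathbb R$ such that conjugation by $\eps(e^{i\chi})$ converts one set of boundary conditions into the other.

Extend $\chi$ over $\Sigma\setminus S$ by Tietze's theorem. Conjugation by a unitary matrix preserves the distance to $1$. Hence, if $f\colon\Sigma\to U$ equals $1$ on $S$, then $\eps(e^{i\chi})f\eps(e^{-i\chi})$ extends continuously by $1$ over $S$. This defines an isomorphism of groups which is an isometry for the uniform metric. It also preserves the condition $f=1$ at any further marked point.
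\end{proof}

\subsection{Analysing the Boundary Map}

Define $\partial\colon U\to\Omega U$ by
\[\partial(A)=\eps A\eps^{-1}A^{-1}.\]
This is the adjoint of the Samelson product $\langle\eps,1_U\rangle$, and it is the boundary map studied in \cite{Su,T2,KKT}. Let $\rho(\ell)(z)=\ell(z^{-1})$. Then $\ev\rho=\ev$, and $\rho$ preserves $\Lambda_\times$ and exchanges $\Lambda_1$ with $\Lambda_{-1}$.

\begin{lemma}\label{lem:rules}
The following identities hold, each as an identity of homotopy classes of maps on the space of the data involved.
\begin{enumerate}
\item $\lambda(\rho\ell)=-\lambda(\ell)$, and $\lambda(\ell*\ell')=\lambda(\ell)+\lambda(\ell')$ when $\ell(1)=\ell'(1)$.
\item $\lambda(q*\ell*\check q)=\lambda(\ell)$, where $q$ is a path ending at $\ell(1)$ and $\check q$ is its reverse.
\item $\lambda(t\ell)=\lambda(t)+\lambda(\ell)$ and $\partial\ev(t\ell)=\partial\ev(\ell)$ for $(t,q)\in T(LU)$.
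\item $\lambda(\eps^d\ell\eps^{-d})=\lambda(\ell)+d\,\partial\ev(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\lambda$ commutes with reversal and concatenation. For (2), shrink $q$ to its endpoint. For (3), write $\lambda(t\ell)=\lambda(t)\cdot t(1)\lambda(\ell)t(1)^{-1}$ and $\ev(t\ell)=t(1)\ell(1)$, and move the displayed factors $t(1)$ to $1$ along $q$. Finally, $\lambda(\eps\ell\eps^{-1})=\eps\lambda(\ell)\eps^{-1}\cdot\partial(\ell(1))$, and conjugation by $\eps$ is homotopic to the identity of $\Omega U$. This is (4) for $d=1$. Since $\ev(\eps\ell\eps^{-1})=\ev(\ell)$, induction in both directions gives all $d$.
\end{proof}

The first part of the next lemma is well known (see \cite{KKT}), and factoring commutators through spheres is a device of Bott \cite{Bo2}. The other two parts are the reason that the degree disappears from Theorem \ref{thm:class}(1) and (2).

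\begin{lemma}\label{lem:boundary}
\begin{enumerate}
\item $n\partial=0$.
\item The restriction of $\partial$ to $O(n)$ is nullhomotopic.
\item If $n$ is odd, then $\partial\ev\colon\Lambda_\times\to\Omega U$ is nullhomotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rules}(4) for constant loops, $n\partial$ is represented by $A\mapsto\eps^nA\eps^{-n}A^{-1}$. The loop $\eps^n$ is homotopic to the central loop $z\mapsto zI_n$, which proves (1).

The matrix $A\eps(z)^{-1}A^{-1}$ multiplies $Ae_1$ by $z^{-1}$ and fixes its orthogonal complement. Hence $\partial(A)=\beta(Ae_1)$ for a map $\beta\colon S^{2n-1}\to\Omega U$. If $A\in O(n)$, then $Ae_1$ lies in $S^{n-1}$. The inclusion $S^{n-1}\to S^{2n-1}$ is nullhomotopic, which proves (2).

For (3), put $v(\ell)=\ell(1)e_1$. Moving along the upper semicircle gives a homotopy from $v$ to the map $\ell\mapsto\ell(-1)e_1=\overline{v(\ell)}$. Conjugation on $S^{2n-1}$ has degree $(-1)^n=-1$, so $\partial\ev=\beta v=-\beta v$. Thus $\partial\ev$ is annihilated both by $2$ and by the odd number $n$.
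\end{proof}

\subsection{Integral Decompositions}

\begin{prop}\label{prop:fibre}
Suppose that for $2\le i\le s$ there are maps $\nu_i\colon L_1\to L_i$ such that $\ev\nu_i=\ev$ exactly and $\lambda\nu_i=\eta_i\lambda$ for some $\eta_i\in\Z$. Put $\eta=1+\sum\eta_i$. Then $\G(L;d)\simeq(\Omega U)^{2h}\times\Fib(\varphi)$, where
\[\varphi\colon L_1\times\prod_{i\ge2}T(L_i)\to\Omega U,\qquad\varphi=d\,\partial\ev(\ell)+\eta\lambda(\ell)+\sum_{i\ge2}\lambda(t_i).\]
\end{prop}

\begin{proof}
Give $\Sigma$ the usual cell structure. Its $1$-skeleton consists of the circles $\delta_i$, arcs $\gamma_i$ from $x_1$ to $x_i$ for $i\geq 2$, and loops $\alpha_j,\beta_j$ at $x_1$ for $1\le j\le h$. One $2$-cell is attached along
\[\delta_1\prod_{i\ge2}\gamma_i\delta_i\gamma_i^{-1}\prod_j[\alpha_j,\beta_j].\]
A map $f$ on the $1$-skeleton which satisfies the boundary conditions can be written uniquely as
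\begin{gather*}
f|_{\delta_1}=\eps^d\ell\eps^{-d},\qquad f|_{\delta_i}=t_i\,\nu_i(\ell),\qquad f|_{\gamma_i}=q_i\,\ell(1),\\
f|_{\alpha_j}=y_j\,\ell(1),\qquad f|_{\beta_j}=y_j'\,\ell(1),
\end{gather*}
with $\ell\in L_1$, $(t_i,q_i)\in T(L_i)$ and $y_j,y'_j\in\Omega U$. These coordinates are a homeomorphism onto $L_1\times\prod T(L_i)\times(\Omega U)^{2h}$.

Let $\hat f\in LU$ be the composite of $f$ with the attaching map. After right multiplication by $\ell(1)^{-1}$, an extension of $f$ over the $2$-cell is the same as a path in $\Omega U$ from the constant loop to $\lambda(\hat f)$. So $\G(L;d)$ is the homotopy fibre of $f\mapsto\lambda(\hat f)$. By Lemma \ref{lem:rules}(1) and (2), the commutators and the arcs contribute nothing, and
\[\lambda(\hat f)=\lambda(\eps^d\ell\eps^{-d})+\sum_{i\ge2}\lambda(t_i\nu_i(\ell)).\]
By parts (3) and (4) of that lemma, this is $\varphi$.
\end{proof}

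\begin{lemma}\label{lem:absorb}
Let $\varphi$ be a map from a product to $\Omega U$ which is a sum of maps defined on the individual factors. Suppose that one factor $\Gamma$ is either $T(L)$ with summand $\lambda$, or $L$ with summand $\lambda+d\,\partial\ev$. Suppose that another factor $Z$ has summand $\lambda j$ for some $j\colon Z\to T(L)$. Then $\Fib(\varphi)\simeq Z\times\Fib(\varphi')$, where $\varphi'$ is obtained by deleting $Z$ and its summand.
\end{lemma}

\begin{proof}
The map $(x,z)\mapsto(j(z)x,z)$ is a homeomorphism of $\Gamma\times Z$. By Lemma \ref{lem:rules}(3), following it by the projection away from $Z$ and then by $\varphi'$ gives $\varphi$.
\end{proof}

We say that $\Gamma$ \emph{absorbs} $Z$. Taking $j$ to be the identity, $\Gamma$ absorbs any other copy of $T(L)$. We also use the following facts.
\begin{itemize}
\item[(a)] For a closed subgroup $K'\subset K$, the maps $\ev$ and $\lambda$ give $LK'\cong K'\times\Omega K'$. Hence $T(LK')\simeq\Omega K'\times\Omega(U/K')$.
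\item[(b)] In the Real case, the map $y\mapsto\eps^{1/2}y\eps^{-1/2}$ sends $\Omega K$ into $\Lambda_1\cap\Omega U\subset T_1$ and preserves $\lambda$ up to homotopy. So for $L=\Lambda_1$ the factor $\Gamma$ absorbs $\Omega K$. Composing with $\lambda\colon T_0\to\Omega K$, it also absorbs $T_0$.
\item[(c)] The map $t\mapsto\rho(t)^{-1}$ is a homeomorphism $T(\Lambda_{-1})\to T_1$. It preserves $\lambda$ by Lemma \ref{lem:rules}(1) and (3), so we identify these two factors.
\item[(d)] Restriction to the upper semicircle identifies $\Lambda_\times$ with the space of paths $y$ in $U$ such that $y(1)=\theta y(0)$. So $\ev\colon\Lambda_\times\to U$ is a fibration, with fibre $\{y*\theta y\mid y\in\Omega U\}\cong\Omega U$. Hence $T(\Lambda_\times)\simeq\Omega U$, and $\lambda$ corresponds to $1+\theta$.
\end{itemize}
Whenever $r>0$ and $a=1$, we let one copy of $T(\Lambda_\times)$ absorb the others. Counting also the factor $(\Omega U)^{2h}$, for either value of $a$ this splits off $(\Omega U)^b$. It leaves a factor $(\Omega U)^a$ in the source of $\varphi$, with summand $1+\theta$.

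\subsubsection{Pointed Gauge Groups}

\begin{proof}[Proof of the table in Theorem \ref{thm:pointed}]
By Proposition \ref{prop:iso} we may take $d=0$ and, if $r>0$, also $\mu_1=0$ and $\mu_i\in\{0,1\}$. The pointed group is obtained by replacing $L_1$ by $L_1\cap\Omega U$, so Proposition \ref{prop:fibre} applies with every $\nu_i$ constant.

If $r=0$, then by (d) the map $\varphi$ is $(1+\theta)(y_1\cdots y_{g+1})$ on $(\Omega U)^{g+1}$. Taking this product as a coordinate gives the first row. If $r>0$, the first factor is $\Omega K$. For $k^*=0$ it absorbs the copies of $T_0$, by means of $\lambda\colon T_0\to\Omega K$. For $k^*>0$, one copy of $T_1$ absorbs $\Omega K$, the copies of $T_0$ and the other copies of $T_1$.
\end{proof}

\subsubsection{Unpointed Gauge Groups}

Let $K'\subset K$ be a closed subgroup. Suppose that $r>0$, that $L_i=LK'$ for $i\le r$, and that $L_i=\Lambda_\times$ for $i>r$. Let $\nu_i(\ell)$ be the constant loop at $\ell(1)$, so that $\eta=1$. Then $L_1$ absorbs the copies of $T(LK')$, and we obtain
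\begin{equation}\label{eq:untwisted}
\G(L;d)\simeq\Fib(\varphi_d)\times(\Omega K'\times\Omega(U/K'))^{r-1}\times(\Omega U)^b,
\end{equation}
where
\begin{equation}\label{eq:I}\tag{I}
\varphi_d\colon K'\times\Omega K'\times(\Omega U)^a\to\Omega U,\qquad\varphi_d=d\,\partial(A)+y+(1+\theta)y'.
\end{equation}
The last term is omitted if $a=0$. If $K'\subset O(n)$, then Lemma \ref{lem:boundary}(2) gives
\begin{equation}\label{eq:realcore}
\Fib(\varphi_d)\simeq K'\times F_a(\Omega K').
\end{equation}

Next let $r=0$, so that $c=2d$ and all $g+1$ of the groups $L_i$ are $\Lambda_\times$. Take $\nu_i=\rho^{i-1}$. If $g$ is odd then $\eta=0$, and one copy of $T(\Lambda_\times)$ absorbs the others. Thus $\G(E)\simeq\Fib(\varphi_d)\times(\Omega U)^{g-1}$, where now
\begin{equation}\label{eq:II}\tag{II}
\varphi_d\colon\Lambda_\times\times\Omega U\to\Omega U,\qquad\varphi_d=d\,\partial\ev(\ell)+(1+\theta)y'.
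\end{equation}
If $g$ is even then $\eta=1$, and $L_1$ absorbs all the other factors. Thus $\G(E)\simeq\Fib(\varphi_d)\times(\Omega U)^g$, where
\begin{equation}\label{eq:III}\tag{III}
\varphi_d\colon\Lambda_\times\to\Omega U,\qquad\varphi_d=d\,\partial\ev+\lambda.
\end{equation}
For $K'=K$, these reductions to small surfaces recover parts of \cite[Theorems 1.14 and 1.21]{W}. What we need in addition is the explicit form of $\varphi_d$.

\begin{proof}[Proof of Theorem \ref{thm:integral}]
The first row is \eqref{eq:untwisted} and \eqref{eq:realcore} with $K'=O(n)$.

Let $k>0$. Number the circles so that $w_1=\dots=w_k=1$. Choose $\mu_i=(-1)^{i-1}$ for $i\le k$, and $\mu_i=0$ for $k<i\le r$. Let $\nu_i=\rho^{i-1}$ for $i\le k$, and let $\nu_i(\ell)$ be the constant loop at $\ell(1)\in O(n)$ for $i>k$. Then $\eta=1$ for odd $k$ and $\eta=0$ for even $k$. Since $\ev(\Lambda_1)\subset O(n)$, the term $d\,\partial\ev$ vanishes by Lemma \ref{lem:boundary}(2).

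After splitting off $(\Omega U)^b$, the source of $\varphi$ is
\[\Lambda_1\times T_1^{k-1}\times T_0^{r-k}\times(\Omega U)^a.\]
If $k$ is odd, then $\Lambda_1$ absorbs all copies of $T_1$ and $T_0$, which gives the second row. If $k$ is even, then $\Lambda_1$ has summand zero and splits off. One copy of $T_1$ then absorbs the remaining copies of $T_1$ and $T_0$, which gives the third row.

The final assertion follows from \eqref{eq:II}, since $d\,\partial\ev=0$ by Lemma \ref{lem:boundary}(1) or (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(1), and of sufficiency in (2)]
For $r>0$, the table in Theorem \ref{thm:integral} depends on the bundle only through $k$. For $r=0$ and odd $n$, the maps \eqref{eq:II} and \eqref{eq:III} are independent of $d$ by Lemma \ref{lem:boundary}(3).
\end{proof}

\subsection{Non-integral Decompositions}

For a subring $R\subset\mathbb Q$, an \emph{$R$-equivalence} is a map inducing isomorphisms on $\pi_i\otimes R$ for all $i\ge1$. Our spaces have simple basepoint components, so such a map becomes an equivalence of these components after localisation. By the five lemma, $R$-equivalences induce $R$-equivalences of homotopy fibres and of homotopy pullbacks. In this subsection $R=\Z[1/2]$.

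Consider the following triples $(\Gamma,\vartheta,\Gamma')$, where $\vartheta$ is an involution of $\Gamma$ fixing $\Gamma'$.
\begin{itemize}
\item $(U,\theta_+,K_+)$, where $\theta_+(A)=\overline A$ for odd $n$ and $\theta_+(A)=J\overline AJ^{-1}$ for even $n$.
\item For even $n$, the group $SO(n)$, conjugation by $R_{e_1}$, and the stabiliser $SO(n-1)$ of $e_1$. Here $R_v$ is the reflection in $v^\perp$.
\end{itemize}
Define $\kappa\colon\Gamma/\Gamma'\to\Gamma$ by $\kappa(A\Gamma')=A\vartheta(A)^{-1}$. We use the theorem of Harris \cite{Ha} that \emph{the composite of $\kappa$ with the projection $\Gamma\to\Gamma/\Gamma'$ is a $\Z[1/2]$-equivalence.} For the first triple he treats $SU(n)$. Passing to $U(n)$ only adds $\pi_1(V)=\Z$, on which the composite is multiplication by $2$. For the second triple $\kappa(v)=R_vR_{e_1}$, and the composite is the degree $2$ map $v\mapsto2\langle v,e_1\rangle v-e_1$ of $S^{n-1}$.

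Let $L^\vartheta\Gamma$ be the group of paths $y$ in $\Gamma$ with $y(1)=\vartheta y(0)$. The cohomology of the classifying spaces of such twisted loop groups is calculated in \cite{B2}. We need a statement about their homotopy groups.

\begin{lemma}\label{lem:harris}
For these triples, the map $\Gamma/\Gamma'\times\Gamma'\to\Gamma$, $(x,A)\mapsto\kappa(x)A$, and the inclusion $L\Gamma'\to L^\vartheta\Gamma$ are $\Z[1/2]$-equivalences.
\end{lemma}

\begin{proof}
Tensor all homotopy groups with $\Z[1/2]$. By Harris's theorem the exact sequence of $\Gamma\to\Gamma/\Gamma'$ splits, giving $\pi_i\Gamma=\kappa_*\pi_i(\Gamma/\Gamma')\oplus\pi_i\Gamma'$. This is the first claim. Since $\vartheta\kappa(x)=\kappa(x)^{-1}$, the map $\vartheta_*$ is $-1$ on the first summand and $1$ on the second.

The space $L^\vartheta\Gamma$ is the homotopy fibre of $A\mapsto A^{-1}\vartheta(A)$, so there is a natural exact sequence
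\[0\to\operatorname{coker}(\vartheta_*-1\mid\pi_{i+1}\Gamma)\to\pi_iL^\vartheta\Gamma\to\ker(\vartheta_*-1\mid\pi_i\Gamma)\to0.\]
The corresponding sequence for $L\Gamma'$ has end terms $\pi_{i+1}\Gamma'$ and $\pi_i\Gamma'$, and these map isomorphically to the end terms above.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:pointed}]
The involutions $\theta$ and $\theta_+$ differ by an inner automorphism, so they are homotopic. Under the $R$-equivalence $\Omega V\times\Omega K_+\to\Omega U$ of Lemma \ref{lem:harris}, the map $1+\theta$ therefore corresponds to $0\times2$. Hence $N\simeq_{1/2}\Omega V\times\Omega^2V$.

For any closed $K'\subset K$, the self-map $(y,y')\mapsto(y^2,y^{-1}y')$ of $\Omega K'\times\Omega U$ is an $R$-equivalence. Since $\theta y=y$, it converts $y+(1+\theta)y'$ into $(1+\theta)y'$. Thus
\begin{equation}\label{eq:F1}
F_1(\Omega K')\simeq_{1/2}\Omega K'\times N.\qedhere
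\end{equation}
\end{proof}

The group $\G(L;d)$ is the pullback of the restriction fibration $\Map(\Sigma,U)\to(LU)^s$ along a map $\prod L_i\to(LU)^s$. Therefore, given $R$-equivalences $Z_i\to L_i$, we may use the pullback over $\prod Z_i$ in its place.

\begin{proof}[Proof of Theorems \ref{thm:odd}(1), \ref{thm:odd}(2) and \ref{thm:qdecomp}(1)]
By (T2) we have $D_{c+n}\cong D_c$, so (T3) reduces Theorem \ref{thm:odd}(2) to Theorem \ref{thm:qdecomp}(1). In the two remaining cases $\theta=\theta_+$, the group $K_+$ is the identity component of $K$, and we may take every $\mu_i$ to be $0$.

The inclusion $LK_+\subset\Lambda_0$ is an $R$-equivalence. Let $L'$ be the group of loops $z\mapsto\ell(z^2)$ with $\ell\in LK_+$. The inclusion $L'\subset\Lambda_\times$ is an $R$-equivalence by (d) and Lemma \ref{lem:harris}. So is $L'\subset LK_+$, because under (a) it is the self-map $1\times2$ of $K_+\times\Omega K_+$. We may therefore replace all $s$ of the groups $L_i$ by $LK_+$.

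Now \eqref{eq:untwisted} applies with $K'=K_+$ and with $(r,a,b)$ replaced by $(s,0,2h)$. It gives
\[\G(E)\simeq_{1/2}\Fib(\varphi_d)\times(\Omega K_+\times\Omega V)^{s-1}\times(\Omega U)^{2h}\simeq_{1/2}\Fib(\varphi_d)\times(\Omega U)^g,\]
where $\varphi_d$ is \eqref{eq:I} with $a=0$. For odd $n$ its fibre is $SO(n)\times\Omega^2V$, by \eqref{eq:realcore}. For even $n$ its fibre is $D_c$, by \eqref{eq:untwisted} for the type $(0,1,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}(3)]
Take $\mu_i\in\{0,1\}$, and use the second triple, writing $K'=SO(n-1)$. Conjugation by $\eps^{-1/2}$ identifies an open subgroup of $\Lambda_1$ with $L^\vartheta SO(n)$, and it fixes $LK'$ pointwise. By Lemma \ref{lem:harris}, we may replace each of the $k$ copies of $\Lambda_1$ by $LK'$.

On each of the other $r-k$ fixed circles, we use the map
\[S^{n-1}\times\Omega S^{n-1}\times LK'\to\Lambda_0,\qquad(v,y,\ell)\mapsto(\kappa\circ y)\,\kappa(v)\,\ell.\]
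It is an $R$-equivalence by (a) and Lemma \ref{lem:harris}. Let $R_{v,\zeta}\in U$ multiply $v$ by $\zeta$ and fix $v^\perp$. As $\zeta$ moves along the unit circle from $-1$ to $1$, the maps $v\mapsto R_{v,\zeta}R_{e_1,\zeta}^{-1}$ form a nullhomotopy of $\kappa$ in $U$. So the displayed map, viewed as a map to $LU$, is homotopic to the projection onto $LK'$.

Pullbacks of a fibration along homotopic maps are homotopy equivalent. Hence
\[\G(E)\simeq_{1/2}\G(L'';d)\times(S^{n-1}\times\Omega S^{n-1})^{r-k},\]
where $L''_i=LK'$ for $i\le r$ and $L''_i=\Lambda_\times$ for $i>r$. The result now follows from \eqref{eq:untwisted}, \eqref{eq:realcore}, \eqref{eq:F1} and the decomposition of $N$.
\end{proof}

\subsection{The Quaternionic Case and the Case $r=0$}\label{sec:degree}

Let $n=2m$, and suppose that $E$ is Quaternionic or that $r=0$. Write $\G_d$ for the gauge group in degree $c=2d$. We have shown that
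\begin{equation}\label{eq:core}
\G_d\simeq\Fib(\varphi_d\colon H\to\Omega U)\times Z,
\end{equation}
where $H$ and $Z$ do not depend on $d$, and $\varphi_d$ is \eqref{eq:I} with $K'=Sp(m)$, or \eqref{eq:II}, or \eqref{eq:III}. Put $M=m$ in case \eqref{eq:I}, and $M=n$ in the other two cases. By (T2), $\G_d\cong\G_{d+M}$.

Theorems \ref{thm:class}(3) and \ref{thm:qclass} both assert that $\G_d\simeq_p\G_{d'}$ if and only if $\gcd(d,M)$ and $\gcd(d',M)$ have the same $p$-part. For sufficiency we use power maps, as in \cite{T1,KKT}. Since $\varphi_d$ is not a multiple of $\varphi_1$, we also need a self-map of $H$.

\begin{proof}[Proof of sufficiency in Theorems \ref{thm:class}(3) and \ref{thm:qclass}]
Case \eqref{eq:III} at an odd prime follows from case \eqref{eq:I} for $D_c$, by Theorems \ref{thm:odd}(2) and \ref{thm:qdecomp}(1). So in case \eqref{eq:III} we assume that $p=2$.

Write $M=p^tM'$ with $p\nmid M'$. By hypothesis $d'\equiv vd\pmod{p^t}$ for some $v>0$ prime to $p$, and so $M'd'\equiv M'vd\pmod M$. It is therefore enough to show that $\G_d\simeq_p\G_{ud}$ for all $d$ and all $u>0$ prime to $p$. The $u$-th power map of $\Omega U$ is a $\Z_{(p)}$-equivalence. So it suffices to find a $\Z_{(p)}$-equivalence $\psi\colon H\to H$ with
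\[\varphi_{ud}\,\psi=u\,\varphi_d.\]
In cases \eqref{eq:I} and \eqref{eq:II}, take the identity on the first factor and the $u$-th power map on the others.

In case \eqref{eq:III}, write $u=2j+1$, and put
\[\omega(\ell)=\ell\,\rho(\ell)^{-1}\in\Lambda_\times\cap\Omega U,\qquad\psi(\ell)=\omega(\ell)^j\ell.\]
Applying Lemma \ref{lem:rules} to $\ell=\omega(\ell)\rho(\ell)$ gives $\lambda\omega=2\lambda$. Hence $\lambda\psi=u\lambda$. As $\ev\psi=\ev$, the required identity follows. On the fibre $\Omega U$ of $\ev$, described in (d), the map $\rho$ is $-\theta$, so $\psi$ is $1+j+j\theta$. On homotopy groups we have
\[(1+j+j\theta_*)(1+j-j\theta_*)=u.\]
So $\psi$ is a $\Z_{(2)}$-equivalence by the five lemma.
\end{proof}

\section{Tables of Homotopy Groups}\label{sec:tables}

It remains to distinguish the gauge groups. For Real bundles with $r>0$, one rational homotopy group suffices.

\begin{proof}[Proof of necessity in Theorem \ref{thm:class}(2)]
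For even $n$, the group $\pi_{n-1}(S^{n-1}\times\Omega S^{n-1})$ has rank one. By Theorem \ref{thm:odd}(3), the rank of $\pi_{n-1}\G(E)$ is $r-k$ plus a number depending only on $n$ and the type.
\end{proof}

In the setting of Section \ref{sec:degree} we use the torsion in $\pi_{2n-2}$, adapting the Samelson product method of \cite{Su,KKT}. We need the following results of Bott, for $n=2m$.
\begin{itemize}
\item[(B1)] We have $\pi_{2n-1}U=\Z$ and $\pi_{2n}U=\Z/n!$. For suitable generators, the map $\partial_*\colon\pi_{2n-1}U\to\pi_{2n}U$, which is the Samelson product with $\eps$, sends $1$ to $(n-1)!$ \cite{Bo2}.
\item[(B2)] If $m$ is odd, then $\pi_{2n-1}Sp(m)\to\pi_{2n-1}U$ is onto and $\pi_{2n}Sp(m)=\Z/2$. If $m$ is even, the image has index $2$ and $\pi_{2n}Sp(m)=0$. These groups are in the stable range \cite{Bo1}.
\end{itemize}
The map $\pi_{2n-1}U\to\pi_{2n-1}S^{2n-1}$ is injective, and the connecting map $\pi_{2n+1}S^{2n+1}\to\pi_{2n}U$ is surjective. Both commute with complex conjugation, which is homotopic to $\theta$ on $U$. Since $n$ is even, it follows that
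\begin{equation}\label{eq:signs}
\theta_*=1\text{ on }\pi_{2n-1}U,\qquad\theta_*=-1\text{ on }\pi_{2n}U.
\end{equation}
Let $C_d$ be the cokernel of $(\varphi_d)_*\colon\pi_{2n-1}H\to\pi_{2n-1}\Omega U=\Z/n!$.

\begin{prop}\label{prop:torsion}
The order of the torsion subgroup of $\pi_{2n-2}\G_d$ is $|C_d|$ times a positive integer independent of $d$. Moreover, for some $e\in\{0,m\}$ independent of $d$, we have
\[\begin{array}{|c||c|}\hline
\text{Case}&|C_d|/(n-1)!\\ \hline\hline
\text{\eqref{eq:I}},\ m\text{ even}&2\gcd(d,m)\\ \hline
\text{\eqref{eq:I}},\ m\text{ odd}&\gcd(d,m)\\ \hline
\text{\eqref{eq:II}}&\gcd(d,n)\\ \hline
\text{\eqref{eq:III}}&\gcd(d+e,n)\\ \hline
\end{array}\]
\end{prop}

\begin{proof}
There is an exact sequence of finitely generated abelian groups
\[0\to C_d\to\pi_{2n-2}\Fib(\varphi_d)\to\pi_{2n-2}H\xrightarrow{(\varphi_d)_*}\pi_{2n-2}\Omega U=\Z.\]
The last map is independent of $d$, because $n\partial=0$ and $\Z$ is torsion free. As $C_d$ is finite, the first assertion follows from this and \eqref{eq:core}.

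We now calculate the image of $(\varphi_d)_*$ in $\Z/n!$. By \eqref{eq:signs}, a summand $1+\theta$ contributes nothing.

In case \eqref{eq:I} with $m$ even, (B1) and (B2) show that the image is generated by $2d(n-1)!$. With $m$ odd, it is generated by $d(n-1)!$ and the image $I$ of $\pi_{2n}Sp(m)=\Z/2$. Since $\G_0\cong\G_m$, the first assertion gives $|C_0|=|C_m|$. The image for $d=m$ contains $m(n-1)!\ne0$, so the image $I$ for $d=0$ is non-zero too. Thus $I$ is generated by $m(n-1)!$, which gives the second row.

In the other two cases, $\ev_*\colon\pi_{2n-1}\Lambda_\times\to\pi_{2n-1}U$ is onto, since its image is the kernel of $\theta_*-1$. In case \eqref{eq:II}, the image of $(\varphi_d)_*$ is therefore generated by $d(n-1)!$.

In case \eqref{eq:III}, the kernel of $\ev_*$ comes from the fibre $\Omega U$, on which $\lambda=1+\theta$. So $\lambda_*$ vanishes on this kernel, and $\lambda_*=x\cdot\ev_*$ for some $x\in\Z/n!$. The identities $\lambda\rho=-\lambda$ and $\ev\rho=\ev$ give $2x=0$. Hence $x=e(n-1)!$ with $e\in\{0,m\}$, and the image is generated by $(d+e)(n-1)!$.
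\end{proof}

\begin{proof}[Proof of necessity in Theorems \ref{thm:class}(3) and \ref{thm:qclass}]
By Proposition \ref{prop:torsion}, the $p$-local homotopy type of $\G_d$ determines the $p$-part of $|C_d|$. The table then determines the $p$-part of $\gcd(d,M)$, except possibly in case \eqref{eq:III} with $e=m$ and $p=2$. In that case let $2^t$ be the $2$-part of $n$. Replacing $d$ by $d+m$ exchanges the values $2^{t-1}$ and $2^t$ of $\gcd(d,2^t)$ and leaves all smaller values unchanged. So $\gcd(d+m,2^t)$ determines $\gcd(d,2^t)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qdecomp}(2)]
By \eqref{eq:untwisted}, \eqref{eq:I} and Theorem \ref{thm:pointed}, we have $\G_0\simeq Sp(m)\times\G^*(E)$. The local statement is thus Theorem \ref{thm:qclass} with $c'=0$. Applied at every prime, it shows that an integral equivalence forces $n\mid c$. Conversely, if $n\mid c$ then $\G(E)\cong\G_0$ by (T2).
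\end{proof}

\begin{thebibliography}{KKT}
\bibitem[B1]{B1} T. Baird, \emph{Moduli spaces of vector bundles over a real curve: $\Z/2$-Betti numbers}, Canad. J. Math. 66 (2014); arXiv:1207.4960.
\bibitem[B2]{B2} T. Baird, \emph{Classifying spaces of twisted loop groups}, Algebr. Geom. Topol. 16 (2016); arXiv:1312.7450.
\bibitem[B3]{B3} T. Baird, \emph{Moduli spaces of vector bundles with fixed determinant over a real curve}, arXiv:1703.00778.
\bibitem[BHH]{BHH} I. Biswas, J. Huisman and J. Hurtubise, \emph{The moduli space of stable vector bundles over a real algebraic curve}, Math. Ann. 347 (2010); arXiv:0901.3071.
\bibitem[Bo1]{Bo1} R. Bott, \emph{The stable homotopy of the classical groups}, Ann. of Math. 70 (1959), 313--337.
\bibitem[Bo2]{Bo2} R. Bott, \emph{A note on the Samelson product in the classical groups}, Comment. Math. Helv. 34 (1960), 249--256.
\bibitem[DN]{DN} L. Dal Molin and F. Neumann, \emph{Cohomology of the moduli stacks of Real vector bundles on type I real algebraic curves}, arXiv:2605.30298.
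\bibitem[Ha]{Ha} B. Harris, \emph{On the homotopy groups of the classical groups}, Ann. of Math. 74 (1961), 407--413.
\bibitem[KKT]{KKT} M. Kameko, D. Kishimoto and M. Takeda, \emph{Homotopy types of gauge groups over Riemann surfaces}, Algebr. Geom. Topol. 23 (2023); arXiv:2108.00143.
\bibitem[LS]{LS} C.-C. M. Liu and F. Schaffhauser, \emph{The Yang--Mills equations over Klein surfaces}, J. Topol. 6 (2013); arXiv:1109.5164.
\bibitem[Su]{Su} W. A. Sutherland, \emph{Function spaces related to gauge groups}, Proc. Roy. Soc. Edinburgh Sect. A 121 (1992), 185--190.
\bibitem[Th1]{T1} S. D. Theriault, \emph{The homotopy types of $Sp(2)$-gauge groups}, Kyoto J. Math. 50 (2010).
\bibitem[Th2]{T2} S. D. Theriault, \emph{Homotopy decompositions of gauge groups over Riemann surfaces and applications to moduli spaces}, Internat. J. Math. 22 (2011).
\bibitem[W]{W} M. West, \emph{Homotopy decompositions of gauge groups over real surfaces}, Algebr. Geom. Topol. 17 (2017), 2429--2480. Statement numbers refer to arXiv:1701.00430.
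\end{thebibliography}
\end{document}
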